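\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}

\newcommand{\tD}{\tilde\Delta}
\newcommand{\Teul}{\EuScript{T}}
\newcommand{\Neul}{\EuScript{N}}
\newcommand{\Deul}{\EuScript{D}}
\newcommand{\Oeul}{\EuScript{O}}
\newcommand{\bO}{\overline{\EuScript{O}}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Nd}{\operatorname{Nd}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Newton trees at infinity and combs]{A short proof of the decomposition of Newton trees at infinity into combs}
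\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassou-Nogu\`es and Daigle showed that the Newton tree at infinity of a primitive polynomial in two variables decomposes into at most $2g+1$ combs, where $g$ is the genus of the generic fiber, and they determined how each comb contributes to $g$. We give a short self-contained proof. Like theirs, it applies to every minimally complete abstract Newton tree at infinity.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is a structure theorem of Cassou-Nogu\`es and Daigle \cite{CD19} for \emph{minimally complete abstract Newton trees at infinity}. These are finite trees decorated by integers. They arise from polynomial maps $\Comp^2\to\Comp$, but the theorem and its proof are combinatorial.

A primitive polynomial $f\in\Comp[x,y]$ determines such a tree, a variant of Neumann's splice diagram at infinity \cite{Neu}. Diagrams of this kind were used in \cite{NN} and \cite{CD17} to complete the classification of simple rational polynomials begun in \cite{MS}. The general theory is due to \cite{CD19}. Each minimally complete tree $\Teul$ has a subtree $\Neul$ and an invariant $\tD(\Neul)\in\Integ$. For the tree of $f$, this invariant is twice the genus $g$ of the generic fiber. Roughly speaking, a \emph{comb} is a path in $\Neul$ with side branches, called \emph{teeth}, subject to arithmetic conditions. The theorem says that
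\begin{enumerate}
\item[(i)] \emph{$\Neul$ decomposes into combs;}
\item[(ii)] \emph{$\tD(\Neul)$ is a sum of contributions of the combs, with explicit lower bounds;}
\item[(iii)] \emph{there are at most $1+\max(0,\tD(\Neul))$ combs, hence at most $2g+1$ for a polynomial.}
\end{enumerate}
The precise statements are Theorems \ref{equiv} and \ref{main} and Cor.~\ref{exact}. They contain Theorems 6.4 and 6.18 and Corollaries 6.20 and 6.21 of \cite{CD19}, with the same definitions and hypotheses. The original proof runs through Sections 2--6 of that article, and we know of no other.

\medskip
\noindent{\bf Strategy and organization of the text.}
Sec.~\ref{S1} gives the definitions and one inequality. The rest of the argument rests on two simplifications.

The first concerns the characteristic numbers of \cite{CD19}, whose two basic properties (Thm 3.16 and Prop.~3.18 there) are obtained by long inductions with several cases. We attach a gcd to every edge of $\Teul$, so that dicriticals, dead ends and edges of $\Neul$ are treated alike. These gcds obey one rule at each vertex (Lemma \ref{balance}), and both properties follow in a few lines. This is Sec.~\ref{S2}.

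The second is that a tooth attached to a vertex $v$ can be replaced by a proper divisor of the multiplicity $N_v$, exactly as a dicritical or a dead end is represented by a divisor of $N_v$. Each vertex then carries a list of divisors. A comb passes through $v$ when $v$ has valency $2$ apart from its teeth and the relevant list has at most one proper divisor. Along a comb the contributions to $\tD(\Neul)$ telescope, and where a comb stops the contribution is positive. Sections \ref{S3} and \ref{S4} carry this out. We do not need the calculus of \cite[4.4--4.7]{CD19}, the monotonicity of the function $\eta$, or the characterization of combs in \cite[4.32]{CD19}.

Sec.~\ref{S5} is not needed for (i)--(iii). It uses the same lemmas to prove the bound on $\Nd^*(\Teul)$ of \cite[Thm 7.3]{CD19}. We do not revisit the location of these vertices or the case studies in Sections 8 and 9 of \cite{CD19}.

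\medskip
The theorems, and the notions appearing in their statements, are due to Cassou-Nogu\`es and Daigle. No result of theirs is assumed, but several of their ideas are used. The formulas of \ref{pxy} and the determinant identity in Lemma \ref{up} are standard (see \cite{CD17,CD24}). Singling out the largest decoration at a vertex, and using the coprimality of complementary products, are devices from \cite[2.24]{CD17} and \cite[3.16, 3.18]{CD19}. Inequality \eqref{half}, Lemma \ref{side}, the idea of Lemma \ref{omega} and the count in Cor.~\ref{exact} correspond to 2.17, 4.8 and 4.11, 4.27 and 6.21 of \cite{CD19}. The gcd of an edge comes from Eisenbud and Neumann, who use it to compute monodromy (\cite[Thm 14.1]{EN}; see also \cite{Cim}).

\section{Preliminaries: Abstract Newton trees at infinity}\label{S1}

\begin{parag}
Consider a finite tree with a root $v_0$. Its points of valency $1$ other than $v_0$ are called \emph{arrows}, and all other points are called \emph{vertices}. For $x\ne y$, write $x<y$ if $x$ lies on the path from $v_0$ to $y$. If moreover $x$ and $y$ are adjacent, $y$ is a \emph{child} of $x$. Each arrow is marked $(0)$ or $(1)$, and an edge ending in a $(0)$-arrow is a \emph{dead end}.

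Each edge $\{x,y\}$ is decorated by an integer $q_{xy}$ near $x$ and an integer $q_{yx}$ near $y$. For distinct neighbors $u,w$ of a vertex $v$, put
$$
Q_v(u)=\prod_{y\ne u}q_{vy},\qquad Q_v(u,w)=\prod_{y\ne u,w}q_{vy},
$$
where $y$ runs over the neighbors of $v$ and empty products are $1$.

Given a vertex $v$ and a $(1)$-arrow $\alpha$, form the product of all $q_{xy}$ such that $x$ is on the path from $v$ to $\alpha$ and $y$ is not. The \emph{multiplicity} $N_v$ is the sum of these products over all $\alpha$. A vertex of multiplicity $0$ is a \emph{dicritical}.
\end{parag}

\begin{definition}
Such a tree $\Teul$ is a \emph{minimally complete abstract Newton tree at infinity} if the following hold.
\begin{enumerate}
\item[(T1)] For each vertex $v$ there is a $(1)$-arrow $\alpha>v$.
\item[(T2)] The decorations near the root and near the arrows are $1$.
\item[(T3)] The decorations near a vertex $v$ are pairwise coprime. Those on the edges to the children of $v$ are positive, and at most one of these exceeds $1$. There is at most one dead end at $v$, and its decoration is maximal among these.
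\item[(T4)] $q_{uv}q_{vu}<Q_u(v)Q_v(u)$ for adjacent vertices $u,v$.
\item[(T5)] $N_v\ge0$ for all vertices $v$, and each $(1)$-arrow is adjacent to a dicritical.
\item[(T6)] Each dicritical has a dead end. A dead end at any other vertex has decoration $>1$ near that vertex.
\item[(T7)] Each vertex other than $v_0$ has valency at least $3$.
\end{enumerate}
\end{definition}

\emph{We fix such a tree $\Teul$ for the rest of the note.}

\begin{parag}\label{pxy}
For adjacent points $x,y$, define $p_{xy}$ in the same way as $N_x$, but sum only over those $\alpha$ whose path from $x$ contains $y$, and omit the decorations near $x$. Sorting the arrows by their direction from a vertex $v$ gives, for each neighbor $u$ of $v$,
\begin{equation}\label{rec}
N_v=\sum_{w}Q_v(w)\,p_{vw},\qquad p_{uv}=\sum_{w\ne u}Q_v(u,w)\,p_{vw},
\end{equation}
where $w$ runs over the neighbors of $v$. Hence
\begin{equation}\label{edge}
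N_v=Q_v(u)\,p_{vu}+q_{vu}\,p_{uv}.
\end{equation}
If $w$ is a child of $v$, then $p_{vw}=0$ when $w$ is a $(0)$-arrow, and $p_{vw}>0$ otherwise, by (T1) and (T3).
\end{parag}

\begin{lemma}\label{up}
If a vertex $v$ is a child of $u$, then $v$ has a child $w$ with $0<p_{vw}\le N_u$. The last inequality is strict if $N_v>0$.
\end{lemma}

\begin{proof}
By (T7), $v$ has at least two children. Set aside one whose edge has maximal decoration near $v$, choosing the $(0)$-arrow if there is one, and let $w$ be another. Then $p_{vw}>0$ and $q_{vw}=1$, so $Q_v(u,w)=Q_v(u)>0$. Using \eqref{rec}, then (T4), then \eqref{edge} at $u$ and at $v$, we get
$$
Q_v(u)\,p_{vw}\le p_{uv}\le\big(Q_u(v)Q_v(u)-q_{uv}q_{vu}\big)p_{uv}=Q_v(u)N_u-q_{uv}N_v .
$$
Since $q_{uv}>0$ and $N_v\ge0$, the claim follows.
\end{proof}

\begin{notation}
Let $\Neul$ be the set of vertices of positive multiplicity. We have $N_{v_0}=\sum_wp_{v_0w}>0$. So, by Lemma \ref{up}, $\Neul$ is a subtree containing $v_0$ and the children of a dicritical are arrows. The \emph{degree} $d_x\ge1$ of a dicritical $x$ is the number of $(1)$-arrows adjacent to it.

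For a vertex $v$, let $a_v$ be the decoration near $v$ of the dead end at $v$, or $1$ if there is none. By \eqref{edge}, $a_v$ divides $N_v$. The neighbors of a vertex $v\in\Neul$ consist of a number $\epsilon(v)$ of elements of $\Neul$, a set $\Deul_v$ of dicriticals, and at most one $(0)$-arrow. If $\epsilon(v)\ge2$ then $v$ has a child in $\Neul$, so Lemma \ref{up} gives
\begin{equation}\label{two}
\epsilon(v)\ge2\ \Longrightarrow\ N_v\ge2 .
\end{equation}
For $v\in\Neul$ and $E\subseteq\Neul$, define the integers
$$
\tD(v)=\sum_{x\in\Deul_v}(N_v-d_x)+\Big(N_v-\frac{N_v}{a_v}\Big)+(\epsilon(v)-2)(N_v-1),
\qquad \tD(E)=\sum_{v\in E}\tD(v).
$$
This is \cite[2.10]{CD19} with the terms regrouped.
\end{notation}

\begin{remark}
Suppose that $\Teul$ is the tree of a primitive polynomial whose generic fiber has genus $g$. This fiber has $\sum_xd_x$ places at infinity. By \cite[Thm 4.3]{Neu}, its Euler characteristic is $\sum_{v\in\Neul}(2-\delta_v)N_v+\sum_v N_v/a_v$, where $\delta_v$ is the valency of $v$ in $\Teul$ and the second sum is over the $v\in\Neul$ having a dead end. Adding these two numbers gives
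$$
2-2g=\sum_{v\in\Neul}\big(2-\epsilon(v)-\tD(v)\big)=2-\tD(\Neul).
$$
So $\tD(\Neul)=2g$. This remark is not used in any proof.
\end{remark}

\section{Characteristic numbers}\label{S2}

For rational numbers, ``$r$ divides $s$'' means $s\in r\Integ$. The gcd of finitely many rationals is the nonnegative generator of the subgroup that they generate. For every edge $\{v,w\}$ of $\Teul$, put
$$
m_{vw}=m_{wv}=\gcd(p_{vw},p_{wv}).
$$
If $v\in\Neul$, then $m_{vw}$ divides $N_v$ by \eqref{edge}.

\begin{lemma}\label{balance}
Let $v\in\Neul$.
\begin{enumerate}
\item[(a)] If $x\in\Deul_v$ then $m_{vx}=d_x$. If $\alpha$ is a $(0)$-arrow adjacent to $v$ then $m_{v\alpha}=N_v/a_v$.
\item[(b)] Let $u$ be a neighbor of $v$. A rational number $r$ that divides $N_v$, and divides $m_{vw}$ for all neighbors $w\ne u$ of $v$, also divides $m_{vu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (T3) and (T6), the edges from $x$ to its $(1)$-arrows are decorated by $1$, so $Q_x(v)=a_x$ and $p_{vx}=a_xd_x$. As $N_x=0$, \eqref{edge} gives $p_{xv}=-q_{xv}d_x$. Since $a_x$ and $q_{xv}$ are coprime, $m_{vx}=d_x$. For $\alpha$ we have $p_{v\alpha}=0$, so $p_{\alpha v}=N_v/a_v$ by \eqref{edge}.

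(b) Work modulo $r\Integ$. Since $p_{vw}\equiv0$ for $w\ne u$, \eqref{rec} gives
$$
p_{uv}\equiv0,\qquad Q_v(u)\,p_{vu}\equiv N_v\equiv0,\qquad Q_v(u,w)\,p_{vu}\equiv p_{wv}\equiv0\quad(w\ne u).
$$
A prime dividing $Q_v(u)$ divides $q_{vw}$ for exactly one $w\ne u$, and then it does not divide $Q_v(u,w)$. So the coefficients of $p_{vu}$ above have gcd $1$, and $p_{vu}\equiv0$.
\end{proof}

\begin{definition}
Let $P$ be the set of ordered pairs $(u,v)$ of adjacent elements of $\Neul$. (In \cite{CD19} this pair is written $(u,e)$, with $e=\{u,v\}$.) Let $\Neul(u,v)$ be the component of $v$ in the graph obtained from $\Neul$ by deleting the edge $\{u,v\}$. The \emph{predecessors} of $(u,v)$ are the $\epsilon(v)-1$ pairs $(v,y)\in P$ with $y\neq u$. This relation generates a partial order $\preceq$ on $P$, and inductions on $P$ refer to that order.

Put $d(v)=\gcd\big(N_v,(d_x)_{x\in\Deul_v}\big)$. If $(v,y_1),\dots,(v,y_n)$ are the predecessors of $(u,v)$, with $n\ge0$, the \emph{characteristic number} of $(u,v)$ is the positive rational number
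$$
c(u,v)=\frac1{a_v}\gcd\big(d(v),c(v,y_1),\dots,c(v,y_n)\big).
$$
\end{definition}

\begin{theorem}\label{char}
Let $(u,v)\in P$.
\begin{enumerate}
\item[(a)] $c(u,v)$ divides $m_{vw}$ for every neighbor $w$ of $v$. In particular, it divides $p_{uv}$, $p_{vu}$ and $N_u$.
\item[(b)] If $u<v$ then $c(u,v)<N_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition, $c(u,v)$ divides $N_v/a_v$, each $d_x$ with $x\in\Deul_v$, and each $c(v,y_i)$. By Lemma \ref{balance}(a) and induction, it therefore divides $N_v$ and all $m_{vw}$ with $w\ne u$. By Lemma \ref{balance}(b) it divides $m_{vu}$ too, which proves (a). For (b), take $w$ as in Lemma \ref{up}. Then (a) gives $c(u,v)\le p_{vw}<N_u$.
\end{proof}

\begin{notation}
For $v\in\Neul$, let $A(v)$ be the list, with repetitions, consisting of $N_v/a_v$ and the $d_x$ for $x\in\Deul_v$. For $(u,v)\in P$, let $A(u,v)$ be the list $A(v)$ extended by the numbers $c(v,y)$, where $(v,y)$ runs over the predecessors of $(u,v)$.

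By \ref{balance}(a) and \ref{char}(a), these are lists of positive divisors of $N_v$. For any list $A$ of such divisors put $\|A\|=\sum_{s\in A}(N_v-s)$, so that
$$
\tD(v)=\|A(v)\|+(\epsilon(v)-2)(N_v-1).
$$
A member $s$ of $A$ is \emph{proper} if $s\ne N_v$, and then $s\le N_v/2$. Thus
\begin{equation}\label{half}
\|A\|\ge kN_v/2\qquad\text{if $A$ has $k$ proper members.}
\end{equation}
We call $(u,v)$ \emph{thin} if $A(u,v)$ has at most one proper member.
\end{notation}

\begin{lemma}\label{thin}
If $(u,v)$ is thin then $\|A(u,v)\|=N_v-c(u,v)$. Otherwise $\|A(u,v)\|\ge N_v$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be thin. If all $d_x$ and $c(v,y)$ equal $N_v$, then $c(u,v)=N_v/a_v$. If one of them is a proper divisor $s$, then $a_v=1$ and $c(u,v)=s$. The formula holds in both cases. The second claim is \eqref{half}.
\end{proof}

\section{Local structure of $\Neul$}\label{S3}

\subsection*{Teeth and the skeleton}

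\begin{definition}
Call $v\in\Neul$ \emph{neutral} if $\epsilon(v)=2$ and $\tD(v)=0$. A pair $(u,v)\in P$ is a \emph{tail} if $\Neul(u,v)$ is a path $(z_1,\dots,z_n)$ with $n\ge1$ and $z_n=v$, where $\epsilon(z_1)=1$, $\tD(z_1)\le0$, and $z_2,\dots,z_n$ are neutral. A \emph{tooth} (attached to $u$) is a tail $(u,v)$ with $u<v$ and $\tD(\{u\}\cup\Neul(u,v))>0$.
\end{definition}

By Thm \ref{char}(b), the characteristic number of a tooth attached to $u$ is a proper divisor of $N_u$.

\begin{lemma}\label{side}
For all $(u,v)\in P$ we have $\tD(\Neul(u,v))\ge1-c(u,v)$. Equality holds for tails.
\end{lemma}

\begin{proof}
Summing over the $\epsilon(v)-1$ predecessors $(v,y)$, and using induction and Lemma \ref{thin},
$$
\tD(\Neul(u,v))\ \ge\ \tD(v)+\sum_y\big(1-c(v,y)\big)\ =\ \|A(u,v)\|-(N_v-1)\ \ge\ 1-c(u,v).
$$
Let $(u,v)$ be a tail. Its predecessor, if any, is a tail, so the first inequality is an equality by induction. The left side is $\le0$, so $\|A(u,v)\|<N_v$. By Lemma \ref{thin}, the last inequality is an equality too.
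\end{proof}

\begin{parag}
The \emph{skeleton} $S$ is obtained from $\Neul$ by removing $\Neul(u,v)$ for every tooth $(u,v)$. Each removed set has the form $\{x\in\Neul\mid x\ge v\}$ with $v\neq v_0$, so $S$ is a subtree containing $v_0$. If $(u,v)$ is a tooth then $\tD(u)>0$, whereas $\tD\le0$ at every removed vertex; hence $u\in S$. The removed sets are therefore the components of $\Neul\setminus S$. It follows that the sets
$$
\bar V(v)=\{v\}\cup\bigcup_{(v,y)\text{ a tooth}}\Neul(v,y)\qquad(v\in S)
$$
partition $\Neul$. It also follows that $\epsilon(v)=\delta^*(v)+t(v)$ for $v\in S$, where $\delta^*(v)$ is the valency of $v$ in $S$ and $t(v)$ is the number of teeth attached to $v$.

For $v\in S$, let $\bar A(v)$ be the list $A(v)$ extended by the numbers $c(v,y)$ of the teeth $(v,y)$. Let $k(v)\ge t(v)$ be the number of its proper members, and abbreviate $h(v)=\tD(\bar V(v))$. By Lemma \ref{side}, each tooth adds $(N_v-c(v,y))-(N_v-1)$ to $\tD(v)$. So
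\begin{equation}\label{weight}
h(v)=\|\bar A(v)\|+(\delta^*(v)-2)(N_v-1).
\end{equation}
Finally, let $\Omega=\{z\in S\mid\epsilon(z)=1\text{ and }\tD(z)\le0\}$.
\end{parag}

\begin{lemma}\label{positive}
Suppose that $|S|>1$, and let $v\in S\setminus\Omega$. Then $h(v)\ge\max(1,\epsilon(v)-2)$, unless $\delta^*(v)=2$ and $k(v)=0$.
\end{lemma}

\begin{proof}
Write $\delta=\delta^*(v)\ge1$ and $k=k(v)$. If $\epsilon(v)=1$ then $t(v)=0$, and $h(v)=\tD(v)\ge1$ because $v\notin\Omega$. So assume $\epsilon(v)\ge2$; then $N_v\ge2$ by \eqref{two}.

If $\delta=1$ then $k\ge2$. This is clear when $t(v)\ge2$. When $t(v)=1$ we have $\epsilon(v)=2$ and $\|A(v)\|=\tD(v)>0$, so $A(v)$ supplies a second proper member. Thus $k/2+\delta-2\ge0$ in all cases, and \eqref{weight} and \eqref{half} give
$$
h(v)\ \ge\ (k+\delta-2)+(k/2+\delta-2)(N_v-2)\ \ge\ k+\delta-2 .
$$
The right side is at least $\epsilon(v)-2$, and it is positive unless $(\delta,k)=(2,0)$.
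\end{proof}

\begin{lemma}\label{omega}
If $z,z'$ are distinct elements of $\Omega$, then $\Neul$ is the path from $z$ to $z'$, and all interior vertices of this path are neutral.
\end{lemma}

\begin{proof}
It suffices to prove the second claim. Suppose it fails. Let $u$ be the non-neutral interior vertex nearest to $z$, and let $v$ be its neighbor toward $z$. Define $u',v'$ likewise for $z'$. Then $(u,v)$ and $(u',v')$ are tails, and $\Neul(u,v)$ and $\Neul(u',v')$ are disjoint. By symmetry we may assume $v_0\notin\Neul(u,v)$, that is, $u<v$. So $c(u,v)$ is a proper divisor of $N_u$. By Lemma \ref{side},
$$
\tD(\{u\}\cup\Neul(u,v))=\|A(u)\|+\big(N_u-c(u,v)\big)+(\epsilon(u)-3)(N_u-1).
$$
This is positive if $\epsilon(u)\ge3$. If $\epsilon(u)=2$, then $A(u)$ has a proper member because $u$ is not neutral, and the sum is at least $1$ by \eqref{half}. So $(u,v)$ is a tooth, which contradicts $z\in S$.
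\end{proof}

\subsection*{Combs}

\begin{definition}[{\cite[4.29]{CD19}}]
Let $(v,y)$ be a predecessor of $(u,v)$, and put
$$
R=\sum_{x\in\Deul_v}\Big(1-\frac{d_x}{N_v}\Big)+\Big(1-\frac1{a_v}\Big)+\Big(1-\frac{c(v,y)}{N_v}\Big).
$$
We write $(u,v)\to(v,y)$, and call this a \emph{link}, if either
\begin{itemize}
\item $\epsilon(v)=2$ and $R<1$, or
\item $\epsilon(v)=3$, $R=0$, and the other predecessor of $(u,v)$ is a tooth.
\end{itemize}
The pair $(u,v)$ is a \emph{comb over} $(u',v')$ if a chain of zero or more links leads from $(u,v)$ to $(u',v')$.
\end{definition}

\begin{lemma}\label{link}
We have $(u,v)\to(v,y)$ if and only if $(u,v)$ is thin and all its predecessors other than $(v,y)$ are teeth.
\end{lemma}

\begin{proof}
The condition $R<1$ (resp.\ $R=0$) says that the list $A(v)$ extended by $c(v,y)$ has at most one (resp.\ no) proper member. Each tooth among the other predecessors adds one more proper member to $A(u,v)$.
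\end{proof}

\section{Global structure: decomposition into combs}\label{S4}

Let $P_S=\{(u,v)\in P\mid u\in S\}$. Write $\sim$ for the relation on $P_S$ that holds between two pairs when one of them is a comb over the other.

\begin{theorem}\label{equiv}
The relation $\sim$ is an equivalence relation, and each class is totally ordered by $\preceq$.
\end{theorem}

\begin{proof}
Since $S$ is a subtree, a chain of links between two elements of $P_S$ stays in $P_S$. Consider a link $(u,v)\to(v,y)$ in $P_S$. Its source determines its target: if there are two predecessors, $(v,y)$ is the only one with characteristic number $N_v$. Its target determines its source: $u$ is the only neighbor of $v$ in $S$ other than $y$. Links decrease for $\preceq$, so they arrange $P_S$ into disjoint directed paths. These paths are the classes.
\end{proof}

\begin{definitions}
Choose an \emph{initial vertex} $z$. This means any element of $\Omega$ if $\Omega\ne\emptyset$, and any $z\in S$ with $\delta^*(z)\le1$ otherwise. In both cases $\delta^*(z)\le 1$. For $u\in S\setminus\{z\}$, let $u^-$ be the neighbor of $u$ toward $z$, and put $c_u=c(u,u^-)$. Let $\Oeul$ be the set of all pairs $(u,u^-)$, and let $\bO$ be the set of classes of $\sim$ restricted to $\Oeul$. The elements of $\bO$ are the \emph{combs of the decomposition}. There are none if $|S|=1$.

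We identify $(u,u^-)$ with $u$. A link in $P_S$ whose target is in $\Oeul$ has its source in $\Oeul$. So each $C\in\bO$ is a path $(u_C,u_C^-,\dots,v_C)$ running toward $z$. We call $u_C$ the \emph{top} of $C$, and put
$$
\dot c(C)=c_{v_C}-c_{u_C},\qquad
Y_C=\bar V(u_C)\cup\big(\Neul(u_C,u_C^-)\setminus\Neul(v_C,v_C^-)\big).
$$
If $|S|>1$, let $C_0$ be the comb containing the neighbor of $z$ in $S$. Put $u_0=u_{C_0}$ and $X=\bar V(u_0)\cup\Neul(u_0,u_0^-)$.
\end{definitions}

\begin{lemma}\label{top}
A vertex $v\in S\setminus\{z\}$ is not a top if and only if $\delta^*(v)=2$ and the list $\bar A(v)$ extended by $c_v$ has at most one proper member. In that case, if $u\in S$ is the vertex with $u^-=v$, then
$$
c_v-c_u=h(v)\ge t(v).
$$
\end{lemma}

\begin{proof}
The vertex $v$ is not a top exactly when $(u,v)\to(v,v^-)$ for some $u\in S$. By Lemma \ref{link}, this means that $u$ and $v^-$ are the only neighbors of $v$ in $S$ and that $(u,v)$ is thin. The list in the statement is then $A(u,v)$, which proves the first claim. By \eqref{weight} and Lemma \ref{thin},
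$$
h(v)=\|\bar A(v)\|=\|A(u,v)\|-(N_v-c_v)=c_v-c_u .
$$
Finally, $\|\bar A(v)\|\ge t(v)$ by \eqref{half} and \eqref{two}.
\end{proof}

\begin{theorem}\label{main}
Let $z$ be any initial vertex. If $|\Omega|\ge2$, then $|\Omega|=2$ and $|\bO|=1$. If $|\Omega|\le1$ and $|S|>1$, the following hold.
\begin{enumerate}
\item[(a)] For each $C\in\bO$, the number $\dot c(C)$ is an integer and
$$
\tD(Y_C)=h(u_C)+\dot c(C),\qquad h(u_C)\ge\max(1,\epsilon(u_C)-2),\qquad \dot c(C)\ge\sum_{v\in C\setminus\{u_C\}}t(v)\ge0.
$$
\item[(b)] $\displaystyle\tD(\Neul)=h(z)+\sum_{C\in\bO}\tD(Y_C)=\tD(X)+\sum_{C\ne C_0}\tD(Y_C)$.
\item[(c)] If $|\bO|>1$, then $\delta^*(u_0)\ge2$ and $\tD(X)\ge|\delta^*(u_0)-3|$.
\end{enumerate}
Without any assumption on $\Omega$ or $S$, we have:
\begin{enumerate}
\item[(d)] $\displaystyle|\bO|+\sum_{C\ne C_0}\dot c(C)\le1+\max(0,\tD(\Neul))$.
\item[(e)] If $|\Neul|>1$ and $\Omega=\emptyset$, then $|\bO|<\tD(\Neul)$.
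\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $|\Omega|\ge2$. By Lemma \ref{omega}, $\Neul$ is a path with neutral interior vertices, and $\Omega$ is the set of its two ends. Since $\tD\le0$ at every vertex, there is no tooth. By Lemma \ref{top} no interior vertex is a top, so $|\bO|=1$.

In (a)--(c) we have $\Omega\subseteq\{z\}$ and $\delta^*(z)=1$.

(a) The vertices of $C$ other than $u_C$ have valency $2$ in $S$, so $Y_C=\bigcup_{v\in C}\bar V(v)$. Summing the formula of Lemma \ref{top} over these vertices gives $\sum_{v\in C\setminus\{u_C\}}h(v)=\dot c(C)$. This proves all the claims involving $\dot c(C)$. The bound on $h(u_C)$ is Lemma \ref{positive}: we have $u_C\notin\Omega$, and a vertex with $\delta^*=2$ and $k=0$ is not a top, by Lemma \ref{top}.

(b) The sets $\bar V(z)$ and $Y_C$ $(C\in\bO)$ partition $\Neul$, and $X=\bar V(z)\cup Y_{C_0}$.

(c) If $\delta^*(u_0)=1$ then $S=\{z\}\cup C_0$, so $|\bO|=1$. Hence $\delta^*(u_0)\ge2$, and $N=N_{u_0}\ge2$ by \eqref{two}. By Lemma \ref{side} and \eqref{weight},
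$$
\tD(X)\ \ge\ h(u_0)+1-c_{u_0}\ =\ \|\bar A(u_0)\|+(N-c_{u_0})+(\delta^*(u_0)-3)(N-1).
$$
This settles the case $\delta^*(u_0)\ge3$. If $\delta^*(u_0)=2$, then $\bar A(u_0)$ extended by $c_{u_0}$ has at least two proper members, because $u_0$ is a top. So $\tD(X)\ge N-(N-1)=1$.

(d) This is trivial if $|\bO|\le1$. Otherwise $|\Omega|\le1$ and $|S|>1$, and (a)--(c) give $\tD(\Neul)\ge\sum_{C\ne C_0}(1+\dot c(C))$.

(e) If $|S|>1$, then $h(z)\ge1$ by Lemma \ref{positive}, so $\tD(\Neul)\ge1+|\bO|$ by (a) and (b).

Suppose that $S=\{v_0\}$, so that $\bO=\emptyset$. Let $N=N_{v_0}$ and let $\delta$ be the valency of $v_0$ in $\Teul$. There is no dead end at $v_0$, by (T2) and (T6). There is a tooth at $v_0$, so $0<\tD(v_0)\le(\delta-2)(N-1)$ and $\delta\ge3$. Each neighbor $w$ of $v_0$ contributes to $\bar A(v_0)$ a divisor of $p_{v_0w}>0$, by \ref{balance}(a) and \ref{char}(a). Since $\sum_wp_{v_0w}=N$, \eqref{weight} gives
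$$
\tD(\Neul)=h(v_0)\ge(\delta N-N)-2(N-1)\ge2>|\bO|.\qedhere
$$
\end{proof}

\begin{corollary}\label{exact}
Suppose that $|\bO|>1$. Let $L$ be the number of leaves of $S$, and let $\bO_2$ be the set of combs $C\ne C_0$ with $\delta^*(u_C)=2$. Let $B=2$ if $\delta^*(u_0)=2$, and $B=0$ otherwise. Put
$$
x_0=\tD(X)-|\delta^*(u_0)-3|,\qquad x_C=h(u_C)-\max(1,\epsilon(u_C)-2).
$$
Let $\tau_C$ be $\max(0,t(u_C)-2)$, $\max(0,t(u_C)-1)$ or $t(u_C)$, according as $\delta^*(u_C)$ is $1$, $2$ or larger. Then
$$
\tD(\Neul)=B+2(L-2)+|\bO_2|+x_0+\sum_{C\ne C_0}\big(\tau_C+x_C+\dot c(C)\big),
$$
and every term is a nonnegative integer. In particular, $\tD(\Neul)\ge B+2(L-2)+|\bO_2|\ge2$.
\end{corollary}

\begin{proof}
Parts (a)--(c) of Thm \ref{main} apply, and they show that the terms are nonnegative integers. Write $\delta_0=\delta^*(u_0)\ge2$. Since $\epsilon=\delta^*+t$, we have $\max(1,\epsilon(u_C)-2)=\max(1,\delta^*(u_C)-2)+\tau_C$. So the formula amounts to
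$$
|\delta_0-3|+\sum_{C\ne C_0}\max(1,\delta^*(u_C)-2)=B+2(L-2)+|\bO_2|.
$$
Every vertex of $S\setminus\{z\}$ of valency $\ne2$ is a top, and the numbers $\delta^*(v)-2$ add up to $L-2$ over the vertices of $S$ that are not leaves. Hence the tops of valency $1$, $2$ and $>2$ contribute $L-1$, $|\bO_2|$ and $(L-2)-(\delta_0-2)$ to the sum. The equality follows, because $|\delta_0-3|+3-\delta_0=B$. Finally, either $\delta_0=2$ or $L\ge3$, so $B+2(L-2)\ge2$.
\end{proof}

\begin{example}
For the tree of \cite[Ex.~2.4]{CD19}, the skeleton is a path $(v_0,\dots,v_4)$, with one tooth at $v_2$ and one at $v_4$, and $z=v_0$. The numbers $c_{v_1},\dots,c_{v_4}$ are $126,63,9,3$, and the numbers $h(v_0),\dots,h(v_4)$ are $-125,63,54,6,2$. The three middle values of $h$ are the successive differences of the $c_{v_i}$. There is one comb, with top $v_4$, and \ref{main}(b) reads $0=-125+(2+123)$.
\end{example}

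\section{$\Nd^*(\Teul)$}\label{S5}

Let $\Nd^*(\Teul)=\{v\in\Neul\mid d(v)=1\}$. Its elements have $\Deul_v\ne\emptyset$; when $N_v=1$ this follows from (T1) and Lemma \ref{up}. Let $n(v)$ be the number of $x\in\Deul_v$ with $d_x=1$. Define $\xi(v)=0$ if $d(v)\ne1$, $\xi(v)=1$ if $N_v=1$, and $\xi(v)=\max(1,n(v))$ otherwise. Put $\xi(\Neul)=\sum_{v\in\Neul}\xi(v)$. Call $v$ \emph{pure} if $d_x\in\{1,N_v\}$ for all $x\in\Deul_v$.

\begin{theorem}
We have $|\Nd^*(\Teul)|\le\xi(\Neul)\le2+\max(0,\tD(\Neul))$. If the second inequality is an equality, each $v\in\Nd^*(\Teul)$ is pure and has $a_v=1$. If both are equalities, the degrees of the dicriticals adjacent to such a $v$ are $1,N_v,\dots,N_v$.
\end{theorem}

\begin{proof}
First, $\|A(v)\|\ge\xi(v)(N_v-1)$, and for $v\in\Nd^*(\Teul)$ equality forces $v$ to be pure with $a_v=1$. This is clear if $\xi(v)=0$, $N_v=1$ or $n(v)\ge1$. In the remaining case at least two $d_x$ are proper, so $\|A(v)\|\ge N_v$ and the inequality is strict.

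The first inequality of the theorem is obvious, and we may assume $\xi(\Neul)\ge2$. Let $K$ be the smallest subtree of $\Neul$ containing $\Nd^*(\Teul)$. For $v\in K$, let $\kappa(v)$ be its valency in $K$, and put $\mu(v)=\xi(v)+\kappa(v)-2$. Then $\mu(v)\ge0$, and $\mu(v)=0$ when $N_v=1$, by \eqref{two}. Each branch $\Neul(v,y)$ with $v\in K$ and $y\notin K$ has $\tD\ge1-N_v$, by \ref{side} and \ref{char}(a). Hence
\begin{align*}
\tD(\Neul)&\ge\sum_{v\in K}\big(\|A(v)\|+(\kappa(v)-2)(N_v-1)\big)\\
&\ge\sum_{v\in K}\mu(v)(N_v-1)\ \ge\ \sum_{v\in K}\mu(v)\ =\ \xi(\Neul)-2 .
\end{align*}
If $\xi(\Neul)=2+\max(0,\tD(\Neul))$, equality holds throughout, and the first paragraph applies to each $v\in\Nd^*(\Teul)$. If also $|\Nd^*(\Teul)|=\xi(\Neul)$, each such $v$ is pure with $\xi(v)=1$, which gives the last claim.
\end{proof}

\end{document}
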